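\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title[Delay equations with a sign-changing coefficient]{On the completeness of Floquet solutions for delay equations with a sign-changing coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $x'(t)=b(t)x(t-\tau)$, where $b$ is real analytic and has period one. For $\tau=1$, a sign change of $b$ is known to produce superexponentially decaying solutions and to destroy the completeness of the Floquet solutions. We prove that for every irrational $\tau$ there are no such solutions, and the Floquet solutions are complete, whenever $b$ has two zeros per period. In this case we also obtain a Weyl law for the multipliers. For any number of zeros, absence of superexponential decay and completeness hold for the coefficients $b+c$, with $c$ outside a set of logarithmic capacity zero.
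\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
Let $\tau>0$, and let $b\not\equiv0$ be a real-valued, real analytic function of period $1$. We consider
\begin{equation}\label{dde}
x'(t)=b(t)\,x(t-\tau),\qquad t\ge0,
\end{equation}
with continuous initial data on $[-\tau,0]$. The monodromy operator $U$ on $C[-\tau,0]$ advances a solution by one period. Some power of $U$ is compact. The non-zero eigenvalues of $U$ are the \emph{Floquet multipliers}, and the corresponding generalized eigenvectors give the \emph{Floquet solutions}. These are \emph{complete} if their initial data span a dense subspace of $C[-\tau,0]$. A solution $x\not\equiv0$ is \emph{small} if $e^{st}x(t)\to0$ as $t\to\infty$ for every $s$.

To what extent the Floquet solutions describe all solutions is a problem going back to Hahn \cite{Hahn} and Stokes \cite{Stokes}. When the delay equals the period, the answer is as follows; see \cite[Chapter 8]{HVL} and \cite{KVL}, and \cite{FL} for several integer delays.

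\textbf{Theorem (Verduyn Lunel):} \textit{Let $\tau=1$. If $b$ does not change sign, then \eqref{dde} has no small solutions and the Floquet solutions are complete. If $b$ changes sign, both assertions fail.}

For instance, $x'(t)=\sin(2\pi t)\,x(t-1)$ has only the multiplier $1$, and it has the small solution
\begin{equation}\label{example}
x(t)=\frac{(\pi^{-1}\sin^2\pi t)^{n+2}}{(n+2)!},\qquad n\le t\le n+1,\quad n\ge-1 .
\end{equation}

For rational $\tau$ the eigenvalue problem reduces to a finite system of ordinary differential equations; see \cite{SW}. No such reduction is available for irrational $\tau$. If $b$ has a fixed sign, one can instead use the discrete Lyapunov function of Mallet-Paret and Sell \cite{MPS}, whose monotonicity is lost when $b$ changes sign. The constructions of Sieber and Szalai \cite{SS} and of Lentjes and de Wolff \cite{LdW} characterize the multipliers for arbitrary delays, but do not decide how many there are. To our knowledge, the case of a sign-changing coefficient and an irrational delay has remained open, even for $b(t)=\sin2\pi t$. It is the subject of this paper.

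\subsection{The Hill determinant}\label{sec:hill}
From now on $\tau$ is irrational, except in Theorem \ref{thm:decay} and its proof. Write $b(t)=\sum b_ke^{2\pi ikt}$ and set
\[
M=M(b)=\exp\int_0^1\log|b(t)|\,dt,\qquad q=e^{-2\pi i\tau},\qquad \mu_k=\mu+2\pi ik .
\]
We identify $L^2(\RR/\ZZ)$ with $\ell^2=\ell^2(\ZZ)$. The operator $(Tp)(t)=b(t)p(t-\tau)$ then has entries $T_{kj}=b_{k-j}q^j$. Put
\[
P(\mu,z)=\frac{d}{dt}+\mu-zT=\operatorname{diag}(\mu_k)-zT .
\]
For periodic $p$, the function $e^{\mu t}p(t)$ solves \eqref{dde} precisely when $P(\mu,e^{-\tau\mu})p=0$. This Fourier formulation is standard; compare \cite{SWP}.

Let $n_0=1$ and $n_k=2\pi ik$ for $k\ne0$. We define
\begin{equation}\label{hill}
\Delta(\mu,z)=\lim_{R\to\infty}\frac{\det\,(P_{kj})_{|k|,|j|\le R}}{\prod_{|k|\le R}n_k},\qquad E(\mu)=\Delta(\mu,e^{-\tau\mu}).
\end{equation}
Here $\operatorname{diag}(n_k)^{-1}P=1+Q$, where $Q$ is Hilbert--Schmidt and the traces of its truncations converge. Thus $\Delta$ is the regularized determinant $\det_2(1+Q)$ times an exponential. It is entire, and vanishes exactly when $P$ has a kernel. In particular $e^\mu$ is a multiplier if and only if $E(\mu)=0$. We count multipliers according to the order of this zero.

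For finite sets $\cI,\cJ\subset\ZZ$ of equal size, the suffix $[\cI|\cJ]$ indicates that the rows in $\cI$ and the columns in $\cJ$ are deleted. Doing so in the numerator of \eqref{hill} defines entire functions $\Delta[\cI|\cJ]$. Since $P(\mu+2\pi i,qz)_{kj}=P(\mu,z)_{k+1,j+1}$, we have
\begin{equation}\label{shift}
\Delta(\mu+2\pi i,qz)=-\Delta(\mu,z),\qquad \Delta[l|l](\mu+2\pi i,qz)=-\Delta[l+1|l+1](\mu,z).
\end{equation}
The powers of $q$ are dense in the unit circle, and therefore
\begin{equation}\label{Phi}
\Phi(N):=\max_{\re\mu=0,\ |z|=N}|\Delta(\mu,z)|=\sup_{\theta\in\RR}|\Delta(i\theta,N)|,\qquad N>0.
\end{equation}
We call $\kappa(b)=\limsup_{N\to\infty}N^{-1}\log\Phi(N)$ the \emph{type} of the equation. We shall see that $\kappa(b)\le M/\pi$.

\subsection{Main Results}
The first result limits the decay of solutions for an arbitrary delay. By \eqref{example}, its order is best possible.

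\begin{thm}\label{thm:decay}
Let $\tau>0$ and let $x\not\equiv0$ solve \eqref{dde}. There are a compact interval $I$ and a constant $c>0$ such that
\[
\int_{I+n\tau}|x(t)|\,dt\ge(c/n)^n,\qquad n=1,2,\ldots
\]
\end{thm}

The second reduces the problem to computing the type.

\begin{thm}\label{thm:crit}
Let $\tau$ be irrational. If $\kappa(b)=M/\pi$, then \eqref{dde} has no small solutions and its Floquet solutions are complete.
\end{thm}

Verifying this condition gives our main theorem.

\begin{thm}\label{thm:main}
Let $\tau>0$ be any irrational number.
\begin{itemize}
\item[(i)] If $b$ has exactly two zeros in $[0,1)$, counted with multiplicity, then \eqref{dde} has no small solutions and its Floquet solutions are complete.
\item[(ii)] For any non-constant $b$, both conclusions hold for the coefficient $b+c$, for all real $c$ outside a set of logarithmic capacity zero.
\end{itemize}
\end{thm}

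\begin{thm}\label{thm:weyl}
In case {\rm(i)}, the number of Floquet multipliers of modulus greater than $r$ is asymptotic to $(\tau M/\pi)\,r^{-\tau}$ as $r\to0$, and their arguments become uniformly distributed.
\end{thm}

Thus for every irrational $\tau$, however close to $1$, the equation $x'(t)=\sin(2\pi t)\,x(t-\tau)$ has a complete system of Floquet solutions, and about $\tau r^{-\tau}/(2\pi)$ multipliers of modulus greater than $r$.

\begin{rem}
If $a$ is real analytic of period $1$, the substitution $x=y\exp\int_0^ta$ reduces $x'(t)=a(t)x(t)+b(t)x(t-\tau)$ to the form \eqref{dde} without moving the zeros of $b$. Hence (i) holds for this equation too. The exceptional set in (ii) has Hausdorff dimension zero. By Fubini's theorem, the proof of (ii) therefore covers almost every real trigonometric polynomial of any given degree.
\end{rem}

We do not settle the following point.

\begin{ques}
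Is the exceptional set in Theorem \ref{thm:main}(ii) always empty?
\end{ques}

\subsection{Organization of the paper}
Section \ref{sec:decay} contains the proof of Theorem \ref{thm:decay}. In Section \ref{sec:upper} we bound $\Delta$ from above, starting from products of $b$ along the rotation by $\tau$. Theorem \ref{thm:crit} follows in Section \ref{sec:crit}. The matching lower bounds are obtained in Section \ref{sec:lower}, and Section \ref{sec:final} completes the proofs. The letter $C$ denotes constants which may change from line to line.

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

We may assume that $x$ is real and that $x\ge c_0>0$ on an interval $I=[\alpha,\beta]$. We take $I$ so short that $b$ is holomorphic near the strip $|\im t|\le5|I|$. Let $D$ be the closed disc of radius $5|I|$ concentric with $I$, and put $\cL(f)=|I|^{-1}\int_I\log|f|$. We need a local form of the lemma on the logarithmic derivative.

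\begin{lem}\label{lem:logder}
If $f\not\equiv0$ is holomorphic near $D$ and $\max_D\log|f|\le\cL(f)+K$, then $\cL(f')\le\cL(f)+\log(1+K)+C$, where $C$ depends only on $I$.
\end{lem}

\begin{proof}
Apply Landau's lemma \cite[\S3.9]{Tit} on the disc of radius $4|I|$ about a maximum point of $|f|$ on $I$. It gives $f'/f=\sum_i(t-t_i)^{-1}+O(1+K)$ on $I$, where the sum is over $O(1+K)$ zeros of $f$. The terms with $t_i$ in a given closed half-plane form the boundary value of the Cauchy transform of a positive measure on $\RR$ of mass $O(1+K)$. By Kolmogorov's weak type inequality, $\{t\in I:|f'/f|>\lambda\}$ has measure at most $C(1+K)/\lambda$. Integrating this bound proves the lemma.
\end{proof}

Put $x_j(t)=x(t+j\tau)$ and $a_j(t)=b(t+j\tau)$, so that $x_j'=a_jx_{j-1}$ on $I$ for $j\ge1$. Fix $n$. Given a real polynomial $\psi_n$, define
\[
\Psi_j(t)=\int_\alpha^t\psi_j,\qquad\psi_{j-1}=-a_j\Psi_j,\qquad j=n,\ldots,1 .
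\]
We require each $\Psi_j$ to vanish at $\beta$, and at the $m_j$ points of $(\alpha,\beta)$ where $a_j$ changes sign. These are $d=\sum_j(1+m_j)\le Cn$ homogeneous linear conditions. They are satisfied by some $\psi_n$ of degree at most $d$ with $\max_I|\psi_n|=1$. None of the $\psi_j$ vanishes identically.

Let $V$ count sign changes in $(\alpha,\beta)$. Suppose that $\Psi_j$ has $r$ distinct zeros there, and that $r'$ of the $m_j$ prescribed ones have even order. Then $V(\psi_j)\ge r+1+r'$, whereas $V(\psi_{j-1})\le r-m_j+r'$. Thus $V$ drops by at least $1+m_j$ at step $j$. As $V(\psi_n)\le d$, the function $\psi_0$ has constant sign. Integration by parts now gives
\begin{equation}\label{pair}
c_0|I|e^{\cL(\psi_0)}\le\Big|\int_I\psi_0x_0\Big|=\Big|\int_I\psi_nx_n\Big|\le\int_I|x_n| .
\end{equation}

It remains to bound $\cL(\psi_0)$. Factoring $\psi_n$ into linear factors shows that $\cL(\psi_n)\ge-Cn$ and $\max_D|\psi_n|\le C^n$. Since $\Psi_j$ is an $(n-j+1)$-fold iterated integral, and $n^m/m!\le e^n$,
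\[
\max_D|\Psi_j|\le\frac{C^n}{(n-j+1)!}\le(eC)^n\,n^{-(n-j+1)} .
\]
Set $y_j=-\cL(\psi_j)-(n-j)\log n$ and $Y_j=-\cL(\Psi_j)-(n-j+1)\log n$, and let $Y=\max(0,Y_1,\ldots,Y_n)$. Lemma \ref{lem:logder} applies to $\Psi_j$ with $K=Cn+Y$. Moreover $\cL(a_j)\ge-C$, because $\log|b|$ is integrable. Hence
\[
y_n\le Cn,\qquad Y_j\le y_j+\log(C+Y/n)+C,\qquad y_{j-1}\le Y_j+C .
\]
Summation gives $Y/n\le C+\log(C+Y/n)$, so $Y\le Cn$. Therefore $\cL(\psi_0)\ge-n\log n-Cn$, and the theorem follows from \eqref{pair}. \qed

\section{Shifted products and an upper bound for $\Delta$}\label{sec:upper}

In this section $b$ may be complex-valued, except in Lemma \ref{lem:model}(ii).

\subsection{The limit operators}
Fix $0<\gamma_0<1$ such that $B=\sum|b_k|e^{2\gamma_0|k|}$ is finite and $b$ has no non-real zeros with $|\im t|\le\gamma_0/(2\pi)$. For $|\gamma|\le\gamma_0$, let $T_\gamma$ be the operator $T$ formed with $b^\gamma(t)=b(t-i\gamma/2\pi)$. Its entries are $e^{\gamma(k-j)}T_{kj}$. The power $T_\gamma^n$ is a rotation followed by multiplication by
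\begin{equation}\label{product}
\prod_{j=0}^{n-1}b\Big(t-j\tau-\frac{i\gamma}{2\pi}\Big).
\end{equation}
For a sine coefficient this is a Sudler product with a complex shift of the argument. The use of such shifts is borrowed from the theory of quasi-periodic cocycles \cite{Her,Avi}.

These operators belong to the rotation algebra, the $C^*$-algebra generated by the shift and $\operatorname{diag}(q^j)$. Its normalized trace $\tr$ is the limit of the means of the diagonal entries over long intervals, uniformly in their position. We write $\Det X=\exp\tr\log|X|$ for the Fuglede--Kadison determinant. It is multiplicative, and $w\mapsto\log\Det(w-X)$ is subharmonic \cite{Bro}.

\begin{lem}\label{lem:model}
\leavevmode
\begin{itemize}
\item[(i)] If $|w|>M$, then $w-T$ is invertible and $\Det(w-T)=|w|$. If $|w|\le M$, then $\Det(w-T)\le M$.
\item[(ii)] Let $b$ be real with two zeros per period, and let $0<|\gamma|\le\gamma_0$. Then $b^\gamma$ has winding number $\operatorname{sgn}\gamma$. If $|w|<Me^{|\gamma|}$, then $w-T_\gamma$ is invertible and $\Det(w-T_\gamma)=Me^{|\gamma|}$.
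\end{itemize}
\end{lem}

\begin{proof}
By uniform distribution applied to $\log\max(|b|,\ve)$, the product \eqref{product} with $\gamma=0$ has modulus at most $(M+o(1))^n$, uniformly in $t$. So $T$ has spectral radius at most $M$. Since $\tr T^n=0$ for $n\ge1$, the series for $\log(1-T/w)$ gives the first assertion. The second follows from the maximum principle.

In (ii), the winding numbers of $b^{\gamma}$ and $b^{-\gamma}$ differ by two, and they are opposite because $b$ is real. Jensen's formula then gives $\Det T_\gamma=M(b^\gamma)=Me^{|\gamma|}$. Now $\log|b^\gamma|$ is continuous, so \eqref{product} has modulus $(Me^{|\gamma|}+o(1))^n$ uniformly. Hence $wT_\gamma^{-1}$ has spectral radius less than one. Its powers have trace zero, and we conclude as before.
\end{proof}

\subsection{Reduction to a finite matrix}\label{sec:finite}
Let $|z|=N$ be large, $|\re\mu|\le N$ and $0\le\im\mu\le2\pi$. Fix a large $\Lambda\ge B+1$. Take integers $k<l$ of modulus at most $\Lambda N/2$, and set
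\[
\rho(j)=\gamma\min(\max(j,k),l),\qquad A=N^{-1}e^{\rho}P(\mu,z)e^{-\rho}.
\]
The off-diagonal entries of $A$ decay exponentially, uniformly in all parameters. We split $\ZZ$ into the core $|j|\le\Lambda N$ and the tail $|j|>\Lambda N$, marked by the subscripts $c$ and $t$. On the tail $|\mu_j|/N\ge3B$, so $A_{tt}^{-1}$ is uniformly bounded. The blocks $A_{ct}$ and $A_{tc}$ have bounded Hilbert--Schmidt norm. The Schur complement
\[
S=A_{cc}-A_{ct}A_{tt}^{-1}A_{tc}
\]
satisfies, for possibly empty sets $\cI,\cJ$ in the core,
\begin{equation}\label{schur}
\Delta[\cI|\cJ]=F\,N^{-|\cI|}\exp\Big(\sum_{\cI}\rho-\sum_{\cJ}\rho\Big)\det S[\cI|\cJ],
\end{equation}
where
\[
F=\prod_{|j|\le\Lambda N}\frac N{n_j}\ \prod_{j>\Lambda N}\Big(1+\frac{\mu^2}{4\pi^2j^2}\Big)\ \det\big(1-z\operatorname{diag}(\mu_j)^{-1}T_{tt}\big).
\]
The last determinant is a limit of truncations, as in \eqref{hill}. The matrix subtracted from $1$ there has norm at most $1/3$ and squared Hilbert--Schmidt norm $O(N/\Lambda)$. Its trace $zb_0\sum q^j/\mu_j$ is $O(1)$ by partial summation. Therefore
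\begin{equation}\label{F}
\log|F|=-N\int_{-\Lambda}^\Lambda\log|2\pi\eta|\,d\eta+O(N/\Lambda)+o(N).
\end{equation}
For $S$ we use a limit theorem of Szeg\H{o} type.

\begin{lem}\label{lem:szego}
Suppose that $\re\mu/N\to\sigma$, $k/N\to\eta_-$ and $l/N\to\eta_+$ as $N\to\infty$. Put $A_\eta=\sigma+2\pi i\eta-T_\gamma$ for $\eta_-<\eta<\eta_+$, and $A_\eta=\sigma+2\pi i\eta-T$ otherwise. Then for every continuous $f$,
\[
N^{-1}\Tr f(S^*S)\longrightarrow\int_{-\Lambda}^\Lambda\tr f(A_\eta^*A_\eta)\,d\eta .
\]
The same holds if a fixed number of rows and columns is deleted from $S$.
\end{lem}

\begin{proof}
The matrices are uniformly bounded, so we may take $f$ to be a polynomial. Deleting the rows and columns, or replacing $S$ by $A_{cc}$, changes the trace by $o(N)$. Cut the core into intervals of length about $\sqrt N$, and discard the $O(1)$ intervals nearest to $k$, $l$ and the two ends. On each remaining interval $\mu_j/N$ is constant up to $o(1)$. By the exponential decay of the entries, the mean of the diagonal of $f(A_{cc}^*A_{cc})$ over the interval is $\tr f(A_\eta^*A_\eta)+o(1)$, except that $T$ or $T_\gamma$ carries the unimodular factor $z/N$. This factor is removed by a trace-preserving automorphism of the rotation algebra. Summing over the intervals gives the claim.
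\end{proof}

\begin{prop}\label{prop:upper}
Uniformly for $|z|=N\to\infty$ and $|\re\mu|\le N$, we have
\[
|\Delta(\mu,z)|\le\Omega,\qquad|\Delta(\mu,z)|\,\|p\|\le\Omega\,\|P(\mu,z)p\|\quad\text{for all }p\in C^1(\RR/\ZZ),
\]
where
\[
\log\Omega=\frac{MN}\pi+\frac{(\re\mu)^2}{\pi MN}+o(N).
\]
Also $|\Delta[k,l|k,l]|\le\Omega$ when $0\le\im\mu\le2\pi$ and $k,l=O(N)$.
\end{prop}

\begin{proof}
By shifting indices we may assume that $0\le\im\mu\le2\pi$. It suffices to argue along sequences as in Lemma \ref{lem:szego}. Take $\gamma=0$. For $r=0,1,2$, let $\Pi_r$ be the product of the singular values of $S$ with the $r$ smallest omitted. Then $\Pi_r\le\ve^{-r}\det(S^*S+\ve^2)^{1/2}$. We apply Lemma \ref{lem:szego}, let $\ve\downarrow0$, and use Lemma \ref{lem:model}(i) and \eqref{F}. This gives
\[
\limsup_{N\to\infty}\frac{\log(|F|\,\Pi_r)}N\le\int_\RR\log\frac{\max(|\sigma+i\xi|,M)}{|\xi|}\,\frac{d\xi}{2\pi}+O(\Lambda^{-1}).
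\]
The integrand is at most $\log^+(M/|\xi|)+\sigma^2/(2\max(\xi^2,M^2))$, so the integral is at most $M/\pi+\sigma^2/(\pi M)$. Now $|\det S|=\Pi_0$ and $|\det S[k,l|k,l]|\le\Pi_2$. Block elimination gives $|\det S|\,\|p\|\le C(\Pi_0+\Pi_1)\|Ap\|$. The proposition follows from \eqref{schur}, since $\Lambda$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

In this section $N=e^{\tau s}$ tends to infinity along a sequence on which $N^{-1}\log\Phi(N)\to M/\pi$. We first transfer this growth to $E$.

\begin{lem}\label{lem:spread}
For every compact interval $J$ of positive length,
\[
N^{-1}\max_{\theta\in J}\log|E(-s+i\theta)|\longrightarrow M/\pi .
\]
\end{lem}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}. Suppose that along a subsequence the left-hand side is at most $M/\pi-c$, with $c>0$. Consider the points $-s+2\pi im/\tau$, where $m\in\ZZ$ and $2\pi m/\tau\in J+2\pi\ZZ$. Since $\tau$ is irrational, the gaps between them lie between $2\pi/\tau$ and a constant $L$. At these points $\Delta(\cdot,N)$ coincides with $E$. By \eqref{shift}, its modulus there is at most $e^{(M/\pi-c)N}$.

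Fix $\theta\in\RR$ and let $n=\lfloor\ve N\rfloor$, where $6L\ve\le1$. Since $s=o(n)$, we can choose $n$ consecutive points of this set within distance $2Ln$ of $i\theta$. Interpolate $\Delta(\cdot,N)$ at these points. At $i\theta$, the moduli of the Lagrange basis polynomials have sum at most
\[
\sum_{j=1}^n\frac{(L\tau n/\pi)^{n-1}}{(j-1)!\,(n-j)!}\le C^n,
\]
with $C$ independent of $\ve$. We estimate the remainder by Hermite's formula on the circle of radius $6Ln$ about $i\theta$, using Proposition \ref{prop:upper}. The result is
\[
|\Delta(i\theta,N)|\le e^{MN/\pi+o(N)}\Big(C^ne^{-cN}+2^{-n}e^{36L^2\ve^2N/(\pi M)}\Big),
\]
uniformly in $\theta$. For small $\ve$ the bracket is exponentially small in $N$. By \eqref{Phi}, this contradicts the choice of the sequence.
\end{proof}

\subsection{Small solutions}
Suppose that $x$ is a small solution. Let $v=\chi x$, where $\chi$ is smooth, vanishes for $t\le1$ and equals $1$ for $t\ge2$. Then $v'-b\,v(\cdot-\tau)$ is continuous with compact support. The periodic functions
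\[
p_\mu(t)=\sum_{n\in\ZZ}v(t+n)e^{-\mu(t+n)}
\]
are of class $C^1$, are entire in $\mu$, and satisfy $\|P(\mu,e^{-\tau\mu})p_\mu\|\le Ce^{C|\re\mu|}$. Consider the subharmonic functions
\begin{equation}\label{gh}
g_N(\lambda)=\frac{\log^+\|p_{\lambda-s}\|}N,\qquad h_N(\lambda)=\frac{\log|E(\lambda-s)|}N,\qquad H(\lambda)=\frac M\pi e^{-\tau\re\lambda}.
\end{equation}
Proposition \ref{prop:upper} gives $g_N+h_N\le H+o(1)$ locally uniformly.

Fix a small $r>0$, and cover $[0,2\pi]$ by finitely many intervals of length $r$. By Lemma \ref{lem:spread}, each $\theta\in[0,2\pi]$ lies within distance $r$ of some $\theta'$ with $h_N(i\theta')\ge M/\pi-o(1)$. We apply the sub-mean value inequality first to $g_N\ge0$ and then to $h_N$, and obtain
\[
g_N(i\theta)\le\frac1{\pi r^2}\iint_{|\lambda-i\theta'|<2r}(H-h_N)+o(1)\le Cr^2+o(1).
\]
Hence $g_N(i\theta)\to0$ uniformly. By Parseval's identity,
\[
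\int_\RR|v(t)|^2e^{2st}\,dt=\frac1{2\pi}\int_0^{2\pi}\|p_{i\theta-s}\|^2\,d\theta\le e^{o(N)} .
\]
Let $I$ and $c$ be as in Theorem \ref{thm:decay}, and put $n=\lfloor cN/3\rfloor$. For large $N$ in our sequence,
\[
\int_{I+n\tau}|x|\le e^{o(N)}N^{-n}\le\Big(\frac c{2n}\Big)^n .
\]
This contradicts Theorem \ref{thm:decay}, so there are no small solutions.

\subsection{Completeness}
We use the customary duality argument. Replacing $b$ by $b^*(t)=b(\tau-t)$ transposes the matrix $T$, and so leaves $\Delta$ and $M$ unchanged. Hence the equation with coefficient $b^*$ has no small solutions either.

Let $\nu$ be a measure on $[-\tau,0]$ which annihilates all Floquet solutions. The Riesz decomposition of $U$ gives $\|U^{*n}\nu\|^{1/n}\to0$. Let $X(t,u)$ be the fundamental solution, which vanishes for $t<u$, equals $1$ at $t=u$, and solves the equation for $t>u$. It satisfies
\[
X(t,u)=\mathbf 1_{t\ge u}+\int_{u+\tau}^\infty X(t,r)b(r)\,dr .
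\]
Therefore $y(u)=\int X(t,u)\,d\nu(t)$ vanishes for $u>0$ and satisfies
\begin{equation}\label{adjoint}
y(u)=\nu([u,\infty))+\int_{u+\tau}^\infty y(r)b(r)\,dr .
\end{equation}
For $u\le-\tau$ and $n=\lfloor-u-\tau\rfloor$, the restriction of $X(\cdot,u)$ to $[-n-\tau,-n]$ is continuous and bounded independently of $u$. Thus $|y(u)|\le C\|U^{*n}\nu\|$.

Fix an integer $m>3\tau$. By \eqref{adjoint}, the function $t\mapsto y(-t-m)$ solves \eqref{dde} with coefficient $b^*$. It decays faster than any exponential, so it is zero. Since $b\ne0$ almost everywhere, \eqref{adjoint} now shows, in steps of length $\tau$, that $y=0$ almost everywhere. Hence $\nu([u,\infty))=0$ for almost all $u$, and $\nu=0$. \qed

\section{Lower bounds for $\Delta$}\label{sec:lower}

\subsection{Coefficients with two zeros}
In this case certain off-diagonal minors can be evaluated asymptotically. The proof of the next lemma is given in Section \ref{sec:minors}.

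\begin{lem}\label{lem:minor}
Let $b$ have two zeros per period, and let $0<\gamma\le\gamma_0$. There are numbers $M<r_1<r_2<Me^\gamma$ such that both $\log|\Delta[k|l]|$ and $\log|\Delta[l|k]|$ equal
\begin{equation}\label{minor}
(l-k)\log(M|z|)-\sum_{j=k}^l\log|n_j|+o(|z|),\qquad|z|\to\infty .
\end{equation}
This holds uniformly for $\mu\in[0,2\pi i]$ and for integers $k<0<l$ such that $2\pi|k/z|$ and $2\pi|l/z|$ lie in $[r_1,r_2]$.
\end{lem}

\begin{prop}\label{prop:two}
If $b$ has two zeros per period, then $\lim_{N\to\infty}N^{-1}\log\Phi(N)=M/\pi$.
\end{prop}

\begin{proof}
Suppose that $\log\Phi(N)\le(M/\pi-c)N$ for some $c>0$ and a sequence $N\to\infty$. Choose $\gamma$ small in terms of $c$. Then choose $\delta>0$ small in terms of $c$, with $(1-\delta)r_2>r_1$. We consider
\begin{equation}\label{range}
\mu\in[0,2\pi i],\qquad(1-\delta)N\le|z|\le N,\qquad-2\pi k,\ 2\pi l\in[r_1N,(1-\delta)r_2N].
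\end{equation}
Lemma \ref{lem:minor} applies throughout this range. Write $r_-=2\pi|k/z|$ and $r_+=2\pi|l/z|$. Up to $o(N)$, the expression \eqref{minor} equals
\[
\frac{|z|}{2\pi}\sum_\pm r_\pm\Big(1-\log\frac{r_\pm}M\Big)\ge(1-\gamma)(1-\delta)\frac{MN}\pi .
\]
The Desnanot--Jacobi identity passes to the limit in \eqref{hill} and gives
\[
\Delta[k|k]\,\Delta[l|l]-\Delta[k|l]\,\Delta[l|k]=\Delta\cdot\Delta[k,l|k,l].
\]
By our assumption, the maximum principle and Proposition \ref{prop:upper}, the right-hand side has modulus at most $e^{(2M/\pi-c+o(1))N}$. By the choice of $\gamma$ and $\delta$, it follows that
\begin{equation}\label{factor}
\Delta[k|k]\,\Delta[l|l]=(1+o(1))\,\Delta[k|l]\,\Delta[l|k]\ne0
\end{equation}
in the range \eqref{range}.

Let $Z_j$ be the number of zeros of $\Delta[j|j](\mu,\cdot)$ in $|z|<N$. By \eqref{factor} and the argument principle, $Z_k$ and $Z_l$ do not depend on $\mu\in[0,2\pi i]$. Comparing $\mu=2\pi i$ with $\mu=0$ in \eqref{shift}, we find that $Z_l=Z_{l+1}$ whenever both indices are admissible. So $Z_l$ is independent of $l$.

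On the other hand, apply Jensen's formula to the left-hand side of \eqref{factor} on the circles $|z|=N$ and $|z|=(1-\delta)N$, and subtract. By \eqref{minor} this gives
\[
Z_k+Z_l=2(l-k)+o(N).
\]
As $l$ ranges over an interval of length comparable to $N$, we have a contradiction.
\end{proof}

\subsection{Coefficients with any number of zeros}
Here we use subharmonicity in a parameter, as in Lelong's theory of the growth of families of entire functions \cite{LG} and in Herman's bound for Lyapunov exponents \cite{Her}.

\begin{prop}\label{prop:generic}
If $b$ is non-constant, then $\kappa(b+c)=M(b+c)/\pi$ for all $c\in\CC$ outside a set of logarithmic capacity zero.
\end{prop}

\begin{proof}
For the constant coefficient $1$, the function $\Delta(\pi i,\cdot)$ vanishes at the points $(2k+1)\pi i\,q^{-k}$ and not at $0$. Jensen's formula gives $\kappa(1)\ge1/\pi$, so $\kappa(1)=1/\pi$.

For the coefficient $b+c$, write $\Delta=\sum_n\delta_n(\mu,c)z^n$. Then $\delta_n$ is a polynomial in $c$ of degree at most $n$. Its coefficient of $c^n$ is the $n$-th Taylor coefficient of the determinant belonging to the constant $1$. The functions
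\[
v_n(c)=\frac1n\log\Big(n!\max_{\mu\in[0,2\pi i]}|\delta_n(\mu,c)|\Big),\qquad n\ge1,
\]
are subharmonic or identically $-\infty$. The coefficient formula for exponential type and Proposition \ref{prop:upper} give
\[
\limsup_{n\to\infty}v_n(c)=\log\kappa(b+c)\le m(c):=\int_0^1\log|b(t)+c|\,dt-\log\pi .
\]
By Baire's theorem the $v_n$ are uniformly bounded above on some disc. Bernstein's inequality for polynomials then gives $v_n(c)\le\log^+|c|+C$ everywhere. By the Brelot--Cartan theorem \cite[\S3.4]{Ran}, the upper semicontinuous regularization $v$ of $\limsup v_n$ is subharmonic, and equals $\limsup v_n$ outside a set of capacity zero. Since $m$ is subharmonic, $v\le m$.

The function $m$ is harmonic off the segment $\Sigma=-b(\RR)$. Hence each $v_n-m$ extends subharmonically to the connected set $\widehat\CC\setminus\Sigma$, and the values at $\infty$ have upper limit $\log(\pi\kappa(1))=0$. The regularized upper limit on $\widehat\CC\setminus\Sigma$ is thus subharmonic, non-positive, and zero at $\infty$. So it vanishes identically. The subharmonic functions $v$ and $m$ then agree almost everywhere, and therefore everywhere.
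\end{proof}

\subsection{Proof of Lemma \ref{lem:minor}}\label{sec:minors}
We treat $\Delta[k|l]$, using the weight $\rho$ of Section \ref{sec:finite} with slope $\gamma$. For $\Delta[l|k]$ one uses the slope $-\gamma$, which interchanges the roles of $k$ and $l$. The main task is to bound $A[k|l]$ from below. We begin with the operators which model it near $k$ and $l$.

Let $\ell^2_\gamma=\{p:(e^{\gamma j}p_j)\in\ell^2\}$, and let $e_0$ be the unit vector at $0$. For $M<|w|<Me^\gamma$, Lemma \ref{lem:model} shows that $w-T$ has an inverse $W_0$ on $\ell^2$ and an inverse $W_\gamma$ on $\ell^2_\gamma$. Put $u=W_0e_0-W_\gamma e_0$. Then $(w-T)u=0$, and
\[
u_0=\sum_{n\ge0}w^{-n-1}(T^n)_{00}+\sum_{n\ge0}w^n(T_\gamma^{-n-1})_{00}.
\]
This Laurent series is not identically zero, since the coefficient of $w^{-1}$ is $1$. We choose $r_1<r_2$ so that neither $u_0$ nor its counterpart for $-\gamma$ vanishes for $r_1\le|w|\le r_2$. For such $w$ we claim the following.
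\begin{itemize}
\item[(a)] On $\ell^2\cap\ell^2_\gamma$, the operator $w-T$ with row $0$ deleted is bounded below.
\item[(b)] On $\ell^2+\ell^2_\gamma$, the operator $w-T$ restricted to $\{p_0=0\}$ is bounded below.
\end{itemize}

In (a), the operator is bounded below before the row is deleted, so we need only check injectivity. If $(w-T)p=\lambda e_0$, then $p=\lambda W_0e_0=\lambda W_\gamma e_0$. As $u\ne0$, this forces $p=0$.

In (b), the operator $w-T$ is surjective on $\ell^2+\ell^2_\gamma$. Identify this space with $\ell^2$ through the weight $e^{\gamma\min(j,0)}$. Modulo compact operators, $w-T$ becomes the direct sum of the compression of $w-T_\gamma$ to $j<0$ and that of $w-T$ to $j\ge0$. By Lemma \ref{lem:model}, we can deform $w-T_\gamma$ to $-T_\gamma$, and $w-T$ to $w$, through invertible elements of the rotation algebra. Their compressions remain Fredholm. Up to a diagonal unitary, the compression of $T_\gamma$ is the Toeplitz operator on the negative half-line with symbol $b^\gamma$. This symbol has winding number $1$, so the index is $1$. The kernel of $w-T$ is therefore spanned by $u$, and (b) follows from $u_0\ne0$.

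By compactness, the bounds in (a) and (b) are uniform in $w$. So are the lower bounds on $\ell^2$ for $w-T$ with $|w|\ge r_1$, and for $w-T_\gamma$ with $|w|\le r_2$.

Now fix $L$ and consider vectors supported on an interval of length $2L$. On such vectors $A[k|l]$ agrees with one of these four models, up to $o(1)$, a translation and a unimodular factor. The model is (a) if the interval is within $\sqrt N$ of $k$, is (b) if it is within $\sqrt N$ of $l$, and is one of the other two otherwise. Hence $\|A[k|l]p\|\ge c_1\|p\|$ for these vectors and large $N$, with $c_1>0$ independent of $L$.

Take a Lipschitz function $\chi$ supported in $[-1,1]$ with $\sum_m\chi(\cdot-m)^2=1$, and put $\chi_m(j)=\chi(j/L-m)$. Since $\sum_m|\chi_m(i)-\chi_m(j)|^2\le C|i-j|^2/L^2$ and the entries of $A$ decay exponentially, every $p$ in the domain satisfies
\[
c_1^2\|p\|^2\le\sum_m\|A[k|l]\chi_mp\|^2\le2\|A[k|l]p\|^2+CL^{-2}\|p\|^2 .
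\]
Choosing $L$ large, we see that $A[k|l]$ is uniformly bounded below. The same holds for $S[k|l]$, as one sees by extending a core vector $p$ to the tail by $-A_{tt}^{-1}A_{tc}p$.

We may therefore apply Lemma \ref{lem:szego} to $S[k|l]$, with $f=\frac12\log$ modified near $0$. Together with Lemma \ref{lem:model} it gives
\[
\log|\det S[k|l]|=(l-k)(\log M+\gamma)+N\int_{[-\Lambda,\Lambda]\setminus[k/N,\,l/N]}\log|2\pi\eta|\,d\eta+o(N).
\]
In \eqref{schur} the weight contributes $-\gamma(l-k)$. Using \eqref{F} and letting $\Lambda\to\infty$, we obtain
\[
\log|\Delta[k|l]|=(l-k)\log M-N\int_{k/N}^{l/N}\log|2\pi\eta|\,d\eta+o(N),
\]
which is \eqref{minor}. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:weyl}}\label{sec:final}

Parts (i) and (ii) of Theorem \ref{thm:main} follow from Theorem \ref{thm:crit}, combined with Propositions \ref{prop:two} and \ref{prop:generic} respectively.

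For Theorem \ref{thm:weyl}, note that by Proposition \ref{prop:two}, Lemma \ref{lem:spread} holds along every sequence $s\to\infty$. With the notation \eqref{gh}, we have $h_N\le H+o(1)$ locally uniformly, and the maximum of $h_N-H$ on any vertical segment tends to $0$. The family $(h_N)$ is therefore precompact in $L^1_{\rm loc}$. Let $h\le H$ be a subharmonic limit. By Hartogs' lemma, $h-H$ has maximum $0$ on every vertical segment, and upper semicontinuity gives $h=H$.

Thus $h_N\to H$ in $L^1_{\rm loc}$. Taking Laplacians, we find that the counting measure of the zeros of $E(\lambda-s)$, divided by $N=e^{\tau s}$, converges vaguely to the measure with density $\tau^2Me^{-\tau\re\lambda}/(2\pi^2)$. For an interval $J\subset[0,2\pi)$, the number of zeros of $E$ with $-s<\re\mu\le1-s$ and $\im\mu\in J$ is consequently
\[
\Big(\frac{|J|}{2\pi}\cdot\frac{\tau M}\pi\,(1-e^{-\tau})+o(1)\Big)e^{\tau s}.
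\]
There are no zeros with $\re\mu$ large, since $P(\mu,e^{-\tau\mu})$ is then invertible. Summing over $s,s-1,s-2,\ldots$ and setting $r=e^{-s}$ proves the theorem. \qed

\end{document}
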